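\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\rF}{\mathrm F}
\newcommand{\rL}{\mathrm L_0}
\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Dh}{\Delta_{\rm hor}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
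\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The sharp interface limit of the strong FCH equation]{Amphiphilic Bilayers and Filaments: the Sharp Interface Limit of the Strong FCH Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the sharp interface limit of the strong functionalized Cahn--Hilliard equation, in its sixth-order $H^{-1}$ form as well as its mass-preserving $L^2$ form. The result holds in every dimension, for closed embedded interfaces of arbitrary shape and codimension. For well-prepared data, bilayers and filaments move by mean curvature, at rates set by the distance of a common bulk chemical potential from a critical value for each codimension, while micelles stay at rest. The error is of the order of the interfacial width $\e$ as long as the limit is smooth and pearling stable and the potential does not exceed the critical values. For bilayers we follow the solution past the quenching of this flow and through the slower area-preserving Willmore flow, and we include the motion against curvature driven by an $O(\sqrt\e)$ excess of the potential. Both conditions on the potential are sharp: if they are strictly violated, perturbations of size $\e^M$, with $M$ arbitrarily large, grow to size $\e^{5/2}$ in a time that vanishes with $\e$.
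\end{abstract}
\maketitle

\section{Introduction}

The functionalized Cahn--Hilliard (FCH) free energy \cite{GHPY} describes amphiphilic molecules in a solvent. Such molecules assemble into thin structures of several codimensions: bilayers, filaments and micelles. On a flat torus $\Omega$ of dimension $n\ge2$, and in the strong scaling, the energy of a density $u$ is
\begin{equation}
\mathcal F(u)=\int_\Omega\frac12q(u)^2-\e\Big(\frac{\eta_1}2\e^2|\nabla u|^2+\eta_2W(u)\Big)dx,\qquad q(u):=-\e^2\Delta u+W'(u).
\end{equation}
Here $\e\ll1$ is the molecular length and $\eta_1,\eta_2\in\R$. The function $W$ is a smooth tilted double well whose solvent state is placed at the origin, so that $W(0)=W'(0)=0$ and $\alpha:=W''(0)>0$. With $\eta_d:=\eta_1-\eta_2$, the chemical potential is
\begin{equation}
\rF(u):=\frac{\delta\mathcal F}{\delta u}=\big(-\e^2\Delta+W''(u)-\e\eta_1\big)q(u)+\e\eta_dW'(u).
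\end{equation}
The FCH equation is the $H^{-1}$ gradient flow $u_t=\Delta\rF(u)$. Its $L^2$ variant is $u_t=-\Pi_0\rF(u)$, where $\Pi_0$ subtracts the mean. In the slow times $\tau=\e t$ and $\tau=\e^3t$ respectively, they become
\begin{equation}\label{flow}
\e^3\p_\tau u=-\cG\rF(u),\qquad \cG=-\e^2\Delta\quad\text{or}\quad\cG=\Pi_0 .
\end{equation}

The central prediction of the model is a geometric law, derived by formal multiscale analysis by Christlieb, Kraitzman and Promislow \cite{CKP}, following work of Dai and Promislow on the weak scaling \cite{DP13,DP15}. Suppose that $u$ concentrates on disjoint closed submanifolds $\Gamma^k$ of codimension $k$. Then $\rF(u)$ should be close to a spatial constant $\e\sigma(\tau)$, and the normal velocity $V$ and mean curvature vector $H$ should satisfy
\begin{equation}\label{law}
\beta_kV=m_k(\sigma_k^*-\sigma)H\quad\text{on }\Gamma^k,\qquad \kappa\sigma+m_1|\Gamma^1|=M_0,\qquad\kappa:=\frac{|\Omega|}{\alpha^2}.
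\end{equation}
The total mass is $\e M_0$, and the constants $\beta_k,m_k>0$ and $\sigma_k^*$ are given in Section \ref{s:prof}. A structure shrinks if $\sigma<\sigma_k^*$ and moves against its curvature if $\sigma>\sigma_k^*$. It can also pearl, that is, develop short-wave modulations of its width. The spectral analysis of \cite{HP,KP} ties pearling to the sign of an affine function of $\sigma$, which we denote by $p_k(\sigma)$.

The closest rigorous results are those of Chen and Promislow, who treat the $L^2$ flow in the plane. They construct a manifold of bilayers near a base curve and prove that it is stable up to its boundary when $|\sigma-\sigma_1^*|\ll1$ \cite{CP1}. They recover the interfacial motion for nearly circular curves with $|\sigma-\sigma_1^*|\ll\sqrt\e$ \cite{CP2}. To our knowledge \eqref{law} has not been justified for the FCH equation itself, in three dimensions, or for filaments. We prove the following for both flows in \eqref{flow} and every $n\geq2$.

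\begin{enumerate}
\item \emph{The law \eqref{law} is the sharp interface limit.} Every smooth embedded solution of \eqref{law}, with any combination of codimensions, is followed to within $O(\e)$ by solutions of \eqref{flow} for as long as
\begin{equation}\label{cond}
p_k(\sigma)>0\quad\text{and}\quad\sigma\le\sigma_k^*\qquad\text{for each codimension $k<n$ present.}
\end{equation}
No smallness is required of the geometry or of $\sigma_k^*-\sigma$. See Theorem \ref{thm:main} and Corollary \ref{cor:comp}.
\item \emph{Bilayers can be followed to the next time scale.} For bilayers, \eqref{law} is quenched as $\sigma\to\sigma_1^*$. The same solution of \eqref{flow} then follows the area-preserving Willmore flow up to $\tau=T/\e$. This includes the lengthening regime $0<\sigma-\sigma_1^*\lesssim\sqrt\e$, for interfaces of any shape. See Corollary \ref{cor:will}.
\item \emph{The conditions \eqref{cond} are sharp.} Apart from borderline cases, if one of them fails then the structure is nonlinearly unstable within a time $\tau=O(\e|\log\e|)$. See Theorem \ref{thm:unstable}.
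\end{enumerate}

As in the work of de Mottoni and Schatzman \cite{dMS} and of Alikakos, Bates and Chen \cite{ABC,XC} on fronts, we combine approximate solutions of high order with a lower bound on the linearization. Fei and Liu \cite{FL} and Y.~Chen \cite{YC} carried out this program for fronts of the phase-field Willmore energy, which have neither pearling modes nor analogues of higher codimension. Both steps take a different form here.

First, matched expansions about a filament generate logarithms and multipoles at every order. We avoid matching and iterate in a class of conormal functions, in the sense of \cite[Chapter 18]{Ho}, which is preserved by the inverse Laplacian. The solvability condition is read off from a reduced energy, as is usual in Lyapunov--Schmidt reductions.

Second, we use the splitting into meander, pearling and fast modes from \cite{HP,KP,CP1}, but without a frequency cut-off. Our meander modes are modulated translations $h\cdot\e\nabla\Phi$ of the profile $\Phi$. Translation invariance then reduces the second variation to commutators with $h$. This gives its value to $O(\e^4)$ from the first two terms of the profile, and it bounds the coupling to the pearling modes without the wave-number gap used in \cite{CP1}.

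There are three limitations. Our data are well prepared, as in \cite{ABC,FL}: they fill a neighborhood thinner than that of \cite{CP1}, and unlike \cite{CP2} we do not let $\tau\to\infty$ at fixed $\e$. The filaments have bounded length, so their contribution $\e m_2|\Gamma^2|$ to the mass balance lies within our error, whereas \cite{CKP} formally allows length $O(\e^{-1})$. Finally, we do not describe the buckled or pearled states that follow the instabilities.

Section \ref{s:pre} introduces coordinates and function classes. Section \ref{s:prof} constructs the approximate solutions, and Section \ref{s:coer} proves coercivity. The main results are in Section \ref{s:main}. Three technical arguments are collected in the Appendix.

\subsection{Notation}
\begin{enumerate}
\item Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $\e$ and $\tau$. We always take $\e$ small. A term is \emph{negligible} if it is $O(\e^l)$ for every $l$, with all its derivatives.
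\item $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\Omega)$. The inner Sobolev norms are $\|v\|_j:=\|(1-\e^2\Delta)^{j/2}v\|$. Also $\la z\ra:=(1+|z|^2)^{1/2}$ and $a_\pm:=\max(\pm a,0)$.
\item $G:=(-\Delta)^{-1}\Pi_0$, and $\cG^{-1}$ means $\e^{-2}G$ or $\Pi_0$ according to the flow. On functions of mean zero we use $(v,w)_\cG:=\la\cG^{-1}v,w\ra$. For both flows
\begin{equation}\label{interp}
\|v\|^2\le\|v\|_\cG\|v\|_1,\qquad\|v\|_\cG\lesssim\e^{-1}\|v\|.
\end{equation}
\end{enumerate}

\section{Coordinates and preliminary estimates}\label{s:pre}

\subsection{The local coordinates}
A \emph{morphology} is a disjoint union $\Gamma=\Gamma^1\cup\dots\cup\Gamma^n$ of smooth closed embedded submanifolds of $\Omega$. Each $\Gamma^k$ has codimension $k$ and may be empty or disconnected. We set $I:=\{k<n:\Gamma^k\ne\emptyset\}$, and drop the index $k$ when working near one $\Gamma^k$.

Let $\II_{ab}$ be the second fundamental form in an orthonormal tangent frame $e_a$, so that $H=\sum_a\II_{aa}$. Let $\Delta^\perp$ be the Laplacian of the normal bundle, and put
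\[
\cJ h:=\Delta^\perp h+\sum_{a,b}(\II_{ab}\cdot h)\II_{ab},\qquad\bW:=\cJ H-\tfrac12|H|^2H .
\]
Under a normal variation $h$, the normal part of the variation of $H$ is $\cJ h$. The variations of $|\Gamma^k|$ and $\frac12\int|H|^2$ are $-\int H\cdot h$ and $\int\bW\cdot h$. On the finite set $\Gamma^n$ we have $H=\bW=0$ and $\cJ=0$.

We say that $\Gamma$ is \emph{$r_0$-far from self-intersection} if $(s,y)\mapsto x=s+y$ is a diffeomorphism from $\{s\in\Gamma,\ y\in N_s\Gamma,\ |y|<r_0\}$ onto its image. Put $\ell=r_0/5$ and call $\{|y|<4\ell\}$ the \emph{tube}. We keep the same $\ell$ for small perturbations of $\Gamma$. Let $\chi$ and $\tilde\chi$ be cut-off functions of $|y|$, with $\chi=1$ for $|y|\le\ell$, $\chi=0$ for $|y|\ge2\ell$, $\tilde\chi=1$ for $|y|\le2\ell$ and $\tilde\chi=0$ for $|y|\ge3\ell$. The inner variable is $z=y/\e\in N_s\Gamma\cong\R^k$. Functions and vector fields on $\Gamma$ are extended to the tube as constants on each fiber.

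In the tube $dx=\e^kJ\,dz\,ds$, with $J=\det(\delta_{ab}-y\cdot\II_{ab})=1-H\cdot y+O(|y|^2)$. The \emph{horizontal} derivatives $\nabla_a$ are the lifts of $e_a$ through the normal connection. They span the directions orthogonal to the fibers, annihilate functions of $|y|$, commute with $y\mapsto-y$, and satisfy
\begin{equation}\label{hory}
\nabla_ay=-\sum_b(\II_{ab}\cdot y)e_b .
\end{equation}
The Laplacian is
\begin{equation}\label{lap}
\e^2\Delta=\Delta_z+\e\,\nabla_y\log J\cdot\nabla_z+\e^2\Dh,
\end{equation}
where $\Dh$ is of second order in the $\nabla_a$, with coefficients smooth in $(s,y)$. Freezing these at $y=0$ gives the horizontal lift $\Dh^0$ of the Laplace--Beltrami operator $\Delta_\Gamma$.

\subsection{Slow families and conormal bounds}
All objects may depend on $\e$, and are defined for $0\le\tau\le T_\e$, where $T_\e\lesssim\e^{-1}$. For a fixed $\gamma>0$ we use the weight
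\begin{equation}\label{omega}
\omega(\tau):=\e+e^{-\gamma\tau},\qquad \int_0^{T_\e}\omega\,d\tau\lesssim1 .
\end{equation}
Let $\cB$ be the class of smooth functions each of whose derivatives, of any order $\geq0$ in space and time, is bounded uniformly in $\e$ and $\tau$. Let $\cB_\omega:=\{f\in\cB:\p_\tau f\in\omega\cB\}$. If $T_\e\lesssim1$ then $\omega$ is comparable to $1$ and $\cB_\omega=\omega\cB=\cB$.

\begin{defn}
A \emph{slow family} $(\Gamma,\sigma)$ consists of morphologies $\Gamma(\tau)$, uniformly far from self-intersection, and a function $\sigma(\tau)$, with the following properties. The $\Gamma(\tau)$ are the images of embeddings $X(\cdot,\tau)$ of a fixed closed manifold, with uniformly nondegenerate differentials, and
\[
X,\sigma\in\cB_\omega,\qquad\sigma-\sigma_k^*\in\omega\cB\quad\text{for }k\in I.
\]
\end{defn}

Let $V=(\p_\tau X)^\perp$, and put
\begin{equation}\label{D}
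Y:=\tilde\chi V\in\omega\cB,\qquad D:=\p_\tau+Y\cdot\nabla .
\end{equation}
Since $\p_\tau|y|^2=-2V\cdot y$, the material derivative $D$ annihilates functions of $|y|$ on $\{|y|\le2\ell\}$.

\begin{defn}
A \emph{conormal field} is either one of the $\e\p_{x_i}$, or a field $c_0\p_\tau+Y'\cdot\nabla$, with $c_0$ constant and $Y'\in\cB$, that is tangent to $\bigcup_\tau\Gamma(\tau)\times\{\tau\}$. We write $f\in\cA_r$ if
\[
|\mathcal V_1\cdots\mathcal V_lf|\lesssim\big(1+\e^{-1}\operatorname{dist}(x,\Gamma)\big)^{-r}
\]
for every finite, possibly empty, list of conormal fields. We set $\cA:=\cA_0$ and $\cA_\infty:=\bigcap_r\cA_r$.
\end{defn}

In a local normal frame the tangent fields are generated by $\p_\tau$, $\p_s$ and $y_i\p_{y_j}$. Hence $f\in\cA_r$ means that $|\p_{s,\tau}^a\p_z^bf|\lesssim\la z\ra^{-r-|b|}$ in the tube, and that $f\in\e^r\cB$ at distance at least $\ell$ from $\Gamma$. The class $\cA$ is closed under products and under composition with smooth functions. It is preserved by $\e\nabla$, $\Dh$ and $D$. If $f\in\cA$ then $\int_\Omega f\in\cB$, because $\frac d{d\tau}\int f=\int Df+f\dv Y$. In a formula, a symbol such as $\e\cA$ stands for an element of that class.

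The next lemma, proved in Section \ref{a:green}, takes the place of an outer expansion.

\begin{lemma}\label{lem:green}
The operators $G$ and $\nabla G$ map $\cA$ into $\cA$, and $\cA_2$ into $\e\cA$.
\end{lemma}

\section{Quasi-equilibrium profiles and quasi-solutions}\label{s:prof}

\subsection{The radial profiles}
Throughout the paper we make the following assumption for each $k$ with $\Gamma^k\neq\emptyset$.

\smallskip
\noindent\textbf{(P)} \emph{The equation $\Delta_z\phi=W'(\phi)$ has a positive, radial, exponentially decaying solution on $\R^k$. The operator $\rL:=-\Delta_z+W''(\phi)$ has kernel $\operatorname{span}\{\p_i\phi\}$ and exactly one negative eigenvalue $\lambda_k$.}
\smallskip

For $k=1$ this holds for any tilted double well by Sturm--Liouville theory. For every quartic tilted well it holds for all $k$. Indeed, after scaling $W'(u)=\mu u-u^2+u^3$, and the positive solution exists, is unique and is nondegenerate by \cite[Theorem 2]{LR}. Its Morse index is one because it is a minimizer under a single constraint \cite{BL,BGK}.

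Let $\psi$ be the normalized ground state of $\rL$, which is radial. Derivatives and integrals of profiles are taken in $z\in\R^k$. By a \emph{symbol} we mean a function with $|\p_z^bf|\lesssim\la z\ra^{-|b|}$ for all $b$.

\begin{lemma}\label{lem:L0}
On symbols orthogonal to $\nabla\phi$ the operator $\rL$ has a continuous inverse, which commutes with rotations and reflections. If $f-f^\infty$ is a Schwartz function for some constant $f^\infty$, so is $\rL^{-1}f-f^\infty/\alpha$.
\end{lemma}
\begin{proof}
The function $v_1=(-\Delta_z+\alpha)^{-1}f$ is a symbol, since the convolution kernel is integrable and decays exponentially. The remainder $f-\rL v_1=(\alpha-W''(\phi))v_1$ is Schwartz and orthogonal to the kernel. It therefore equals $\rL v_2$ with $v_2$ Schwartz. We take $v_1+v_2$ and subtract its component in the kernel. Bounded solutions of $\rL v=0$ decay, so the result is unique, and hence equivariant. If $f-f^\infty$ is Schwartz, so is $v_1-f^\infty/\alpha$.
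\end{proof}

The constants in \eqref{law} and \eqref{cond} are
\begin{gather*}
m_k:=\int\phi,\qquad g_k:=\int(\p_1\phi)^2,\qquad
\beta_k:=\begin{cases}\frac1k\int\phi^2,&\cG=-\e^2\Delta,\\ g_k,&\cG=\Pi_0,\end{cases}\\
\sigma_k^*:=-\frac{g_k}{2m_k}\big(k\eta_1+(2-k)\eta_2\big),\qquad a_k(\sigma):=m_k(\sigma_k^*-\sigma),\\
p_k(\sigma):=\sigma S_k+\eta_d\lambda_k,\qquad S_k:=\int W'''(\phi)(\rL^{-1}1)\psi^2 .
\end{gather*}
For $k=1$, $\sigma_1^*$ and $p_1$ agree with \cite{CP1}. For $k=2$ they differ from the expressions displayed in the introduction of the preprint version of \cite{CKP}, so we derive them in full.

Scaling gives $\rL(z\cdot\nabla\phi)=-2\Delta\phi=-2W'(\phi)$. We define
\begin{equation}\label{qbar}
\begin{gathered}
\bar q:=\sigma\rL^{-1}1+\tfrac{\eta_d}2z\cdot\nabla\phi,\qquad\text{so that}\quad\rL\bar q=\sigma-\eta_dW'(\phi),\\
\phi_1:=\rL^{-1}\bar q,\qquad q_1:=\bar q+H\cdot\nabla\phi,\qquad B_1:=W'''(\phi)q_1+\eta_dW''(\phi).
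\end{gathered}
\end{equation}
The functions $\bar q$ and $\phi_1$ are radial.

\begin{lemma}
For all $\sigma$ and $H$,
\begin{gather}
-\int\Big(\frac{\eta_1}2|\nabla\phi|^2+\eta_2W(\phi)+\sigma\phi\Big)=a_k(\sigma)=2\int\p_1\phi\,\p_1\bar q-\eta_1g_k,\label{id-a}\\
\int B_1\psi^2=p_k(\sigma),\qquad\int B_1\,\p_i\phi\,\p_j\phi=0.\label{id-p}
\end{gather}
\end{lemma}
\begin{proof}
We have $\int|\nabla\phi|^2=kg$, and Pohozaev's identity gives $\int W(\phi)=(2-k)g/2$. This yields the first equality in \eqref{id-a}. The second follows from
\[
2\int\p_1\phi\,\p_1\bar q=-\frac2k\int\bar q\,\Delta\phi=\frac1k\int(z\cdot\nabla\phi)\,\rL\bar q=-\sigma m+\eta_d\int W(\phi).
\]
In \eqref{id-p} the term containing $H$ is odd and drops out. The virial identity $\int z\cdot\nabla(W''(\phi))\psi^2=2\int|\nabla\psi|^2$ shows that the coefficient of $\eta_d$ in $\int B_1\psi^2$ is $\int|\nabla\psi|^2+W''(\phi)\psi^2=\lambda_k$. Finally $W'''(\phi)\p_i\phi\,\p_j\phi=-\rL\p_{ij}\phi$, so
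\[
\int W'''(\phi)\bar q\,\p_i\phi\,\p_j\phi=-\int(\sigma-\eta_dW'(\phi))\p_{ij}\phi=-\eta_d\int W''(\phi)\p_i\phi\,\p_j\phi.\qedhere
\]
\end{proof}

\begin{remark}
The conditions \eqref{cond} can hold for bilayers and filaments at once. Take $n=3$ and a well with $W'(u)=u-u^2$ on the range of the profiles, so that (P) holds by \cite{Kw,We}. Then $\rL^{-1}1=1-2\phi-z\cdot\nabla\phi$, $S_k=-2\lambda_k$ and $g_k/m_k=1/(6-k)$. Hence
\[
p_k(\sigma)=|\lambda_k|(2\sigma-\eta_d),\qquad\sigma_k^*=\frac{\eta_d}2+\frac{2\eta_2-3\eta_1}{6-k}.
\]
If $2\eta_2>3\eta_1$, then \eqref{cond} holds on the interval $\eta_d/2<\sigma\le\sigma_1^*$, which is forward invariant under \eqref{law}.
\end{remark}

\subsection{The dressed profile}
By \eqref{lap} and \eqref{qbar},
\[
q(\phi+\e\phi_1)=\e q_1+O(\e^2),\qquad\rF(\phi+\e\phi_1)=\e\sigma+\e^2f_2+O(\e^3).
\]
Here $f_2$ is a constant plus a Schwartz function of $z$, and it depends smoothly on $\sigma$ and $\II$. Put $c_2=g^{-1}\int f_2\nabla\phi$ and $\phi_2=-\rL^{-2}(f_2-c_2\cdot\nabla\phi)$. The limit $\Phi^\infty=\e\sigma/\alpha^2+O(\e^2)$ of $\phi+\e\phi_1+\e^2\phi_2$ as $|z|\to\infty$ is obtained by applying the same expansion to constants, so it depends neither on $s$ nor on $k$. As in \cite{CP1} we define
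\begin{equation}\label{Phi}
\Phi=\Phi(\Gamma,\sigma):=\Phi^\infty+\chi\,(\phi+\e\phi_1+\e^2\phi_2-\Phi^\infty).
\end{equation}
We also introduce the fiber projections
\[
P_\phi f(s):=\int\chi f\,\nabla\phi\,dz,\qquad P_\psi f(s):=\int\chi f\,\psi\,dz .
\]

\begin{lemma}\label{lem:res}
There are constants $b_k$ such that, for every slow family, $\rF(\Phi)-\e\sigma\in\e^2\omega\cA$, $\e\nabla\rF(\Phi)\in\e^2\omega\cA_\infty$, and
\begin{equation}\label{res}
P_\phi\rF(\Phi)=\e^2\big(a_k(\sigma)+\e b_k\big)H-\e^3g_k\bW+\e^3\omega\cB .
\end{equation}
\end{lemma}
\begin{proof}
By construction $\rF(\Phi^\infty)=\e\sigma+O(\e^3)$, and
\begin{equation}\label{FPhi}
\rF(\Phi)-\rF(\Phi^\infty)=\e^2\chi\,c_2\cdot\nabla\phi+\e^3\chi f_3+\e^4\cA_\infty ,
\end{equation}
with $f_3$ Schwartz in $z$ and smooth in $\sigma$. Near $\Gamma^n$ everything is radial, so $c_2$ and $P_\phi\rF(\Phi)$ vanish. For $k<n$ we identify the coefficients through the energy.

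Fix $\sigma$, let $\mathcal F_\sigma(u)=\mathcal F(u)-\e\sigma\int u$, and put $\mathcal E(\Gamma)=\mathcal F_\sigma(\Phi)-\mathcal F_\sigma(\Phi^\infty)$. We expand the integrand in $\e$. By \eqref{id-a} the term of order $\e$ integrates over a fiber to $a_k$. At order $\e^2$ the geometry enters only through $\frac12q_1^2$ and through the term $-\e H\cdot z$ of the Jacobian. The odd terms integrate to zero, so
\[
\mathcal E(\Gamma)=\sum_k\e^k\int_{\Gamma^k}\Big(\e a_k(\sigma)+\e^2b_k(\sigma)+\frac{\e^2g_k}2|H|^2+O(\e^3)\Big)ds,
\]
with $b_k(\sigma)$ independent of $\Gamma$. The remainder is uniformly smooth under smooth variations of $\Gamma$. Hence a normal variation $h$ of $\Gamma^k$ gives
\[
\delta\mathcal E=-\e^{k+1}\int_{\Gamma^k}h\cdot\big((a_k+\e b_k(\sigma))H-\e g_k\bW\big)+O(\e^{k+3}).
\]
On the other hand $\delta\Phi=-\e^{-1}\chi h\cdot\nabla\phi+\cA_\infty$, so by \eqref{FPhi}
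\[
\delta\mathcal E=\la\rF(\Phi)-\e\sigma,\delta\Phi\ra=-\e^{k+1}\int_{\Gamma^k}\Big[h\cdot\Big(g_kc_2+\e\int f_3\nabla\phi\Big)+O(\e|c_2|+\e^2)\Big].
\]
Since $h$ is arbitrary, $g_kc_2=a_k(\sigma)H$. In particular $c_2=0$ when $\sigma=\sigma_k^*$, and then the next order gives $\int f_3\nabla\phi=b_kH-g_k\bW$ with $b_k:=b_k(\sigma_k^*)$. The lemma follows because $\sigma-\sigma_k^*\in\omega\cB$ and $\e\le\omega$.
\end{proof}

\subsection{The transport term}
Put $\cK u:=\e^3\cG^{-1}\p_\tau u$. A function of constant mass solves \eqref{flow} exactly when $\rF(u)+\cK u$ is constant in space.

We define an odd vector field $\bZ(z)$. If $\cG=\Pi_0$, let $\bZ=-\nabla\phi$. If $\cG=-\e^2\Delta$, let
\[
\bZ=\frac z{|z|^k}\int_0^{|z|}\phi(r)r^{k-1}dr,\qquad\text{so that}\quad\dv\bZ=\phi,\quad\Delta\bZ=\nabla\phi .
\]
In both cases $\bZ$ is a symbol, $\la z\ra^{\max(k,2)}\nabla\bZ$ is a symbol, and $\int\bZ_i\,\p_j\phi=-\beta_k\delta_{ij}$.

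\begin{lemma}\label{lem:K}
For a slow family, $\cK$ maps $\omega\cA$ into $\e\omega\cA$. Moreover $\cK\Phi\in\e^2\omega\cA$, and
\begin{equation}\label{KPhi}
P_\phi\cK\Phi=-\e^2\beta_kV+\e^3\omega\cB,\qquad\e\nabla\cK\Phi=\e^2\chi\nabla_z(V\cdot\bZ)+\e^3\omega\cA .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\p_\tau f=Df+f\dv Y-\dv(Yf)$ and Lemma \ref{lem:green}. For the rest we show that
\begin{equation}\label{KPhi2}
\cK\Phi=\e^2\chi V\cdot\bZ+\e^2\omega r,\qquad r,\nabla r\in\cA .
\end{equation}
This suffices, since $r(s,z)-r(s,0)=O(\e|z|)$, together with its derivatives in $(s,\tau)$, and so $P_\phi r\in\e\cB$.

As $D$ annihilates $\chi\phi$, we have $D\Phi\in\e\omega\cA$, and thus
\[
\p_\tau\Phi=-\e^{-1}\chi V\cdot\nabla\phi+\omega\cA_\infty+\e\omega\cA .
\]
For $\cG=\Pi_0$ this is \eqref{KPhi2}. For $\cG=-\e^2\Delta$, \eqref{lap} gives
\[
\Delta(\e\chi V\cdot\bZ)=\e^{-1}\chi V\cdot\nabla\phi+\omega\cA_2+\e\omega\cA .
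\]
Therefore $\cK\Phi=\e G\p_\tau\Phi=\e^2\Pi_0(\chi V\cdot\bZ)+\e\omega G(\cA_2+\e\cA)$, and Lemma \ref{lem:green} applies.
\end{proof}

\subsection{Correction of the profile}
Lemmas \ref{lem:res} and \ref{lem:K} single out the following regularization of the first equation in \eqref{law}:
\begin{equation}\label{N}
\cN[X,\sigma]:=\beta_kV-\big(a_k(\sigma)+\e b_k\big)H+\e g_k\bW\qquad\text{on }\Gamma^k .
\end{equation}
We first solve \eqref{flow} to high order along an arbitrary slow family, up to a multiple of $\nabla\phi$.

\begin{prop}\label{prop:LS}
Fix $N\ge4$. To each slow family one can assign a function $u\in\Phi+\e^2\omega\cA$, a normal field $R\in\omega\cB$ and a function $R'(\tau)\in\cB_\omega$ such that
\begin{equation}\label{LS}
\begin{aligned}
\rF(u)+\cK u&=\e\sigma-\e^2g_k^{-1}\chi\,(\cN+\e R)\cdot\nabla\phi+\e^N\cA,\\
\int_\Omega u&=\e\big(\kappa\sigma+m_1|\Gamma^1|+\e R'\big).
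\end{aligned}
\end{equation}
If $(X,\sigma)$ is changed by an element of $\e^l(\cB_\omega\times\omega\cB)$ with $l\ge1$, then $(R,R')$ changes by an element of $\e^l(\omega\cB\times\cB_\omega)$.
\end{prop}
\begin{proof}
For $f\in\cA$ define, with $\rL$ acting on each fiber,
\[
\mathcal Pf:=\tilde\chi\,\rL^{-2}\big(\chi f-g^{-1}P_\phi f\cdot\nabla\phi\big)+\alpha^{-2}(1-\chi)f .
\]
By Lemma \ref{lem:L0} this is independent of the normal frame, and $\mathcal P$ maps $\cA$ into $\cA$. Let $u\in\Phi+\e^2\cA$. Then $q(u)\in\e\cA$. By \eqref{lap}, the linearization $\rF'(u)$ therefore acts on $\cA$, modulo $\e\cA$, as $\rL^2$ in the tube and as $\alpha^2$ where $\chi\ne1$. Commutators with the cut-offs also gain a factor $\e$. Hence
\begin{equation}\label{par}
\rF'(u)\mathcal Pf=f-g^{-1}\chi P_\phi f\cdot\nabla\phi+\e\cA .
\end{equation}
Starting from $u_0=\Phi$ and $\mathbf c_0=0$, define
\begin{gather*}
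\varrho_i=\rF(u_i)+\cK u_i-\e\sigma-g^{-1}\chi\,\mathbf c_i\cdot\nabla\phi,\\
u_{i+1}=u_i-\mathcal P\varrho_i,\qquad\mathbf c_{i+1}=\mathbf c_i+P_\phi\varrho_i .
\end{gather*}
By Lemmas \ref{lem:res} and \ref{lem:K}, $\varrho_0\in\e^2\omega\cA$ and $P_\phi\varrho_0=-\e^2\cN+\e^3\omega\cB$. If $\varrho_i\in\e^{i+2}\omega\cA$, then \eqref{par}, Taylor's formula and the first claim of Lemma \ref{lem:K} give $\varrho_{i+1}\in\e^{i+3}\omega\cA$. So $u=u_N$ satisfies the first line of \eqref{LS}.

For the second line, $\int(u-\Phi)\in\e^2\omega\cB$. By \eqref{Phi}, the quantity $\e^{-2}\big(\int\Phi-\e\kappa\sigma-\e m_1|\Gamma^1|\big)$ is a smooth function of $\sigma$ plus the integral of a uniformly smooth function of $\sigma$ and the $2$-jet of $X$. It therefore lies in $\cB_\omega$.

Finally let $(h,\varsigma)\in\cB_\omega\times\omega\cB$, and consider $(X+\lambda h,\sigma+\lambda\varsigma)$ for $0\le\lambda\le\e^l$. We include $\lambda$ as a second time variable in the definitions of $\cB$ and $\cA_r$, while $\cB_\omega$, $D$ and $\cK$ still refer to $\tau$. The construction above consists of fixed formulas, and all the estimates hold verbatim in the enlarged classes. Hence $\p_\lambda(R,R')\in\omega\cB\times\cB_\omega$, and we integrate in $\lambda$.
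\end{proof}

\subsection{Correction of the interface}

\begin{defn}\label{def:adm}
A slow family is \emph{admissible}, with mass $M_0$, if
\begin{enumerate}
\item[(i)] $\cN[X,\sigma]\in\e\omega\cB$ and $\kappa\sigma+m_1|\Gamma^1|-M_0\in\e\cB_\omega$;
\item[(ii)] $p_k(\sigma)\ge c$ and $\sigma\le\sigma_k^*+C\sqrt{\e\omega}$ for all $k\in I$;
\item[(iii)] either $T_\e\lesssim1$, or $\Lambda:=\frac{m_1^2}{\kappa\beta_1}\int_{\Gamma^1}|H|^2\ge2\gamma$ for all $\tau$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{quasi-solution of order $N\ge4$} along a slow family $(\Gamma,\sigma)$ is a function $u_a\in\Phi(\Gamma,\sigma)+\e^2\omega\cA$ of constant mass such that
\begin{equation}\label{qs}
\rF(u_a)+\cK u_a=\e\sigma+\varrho,\qquad\varrho\in\e^N\cA .
\end{equation}
\end{defn}

Fix an admissible family. We may assume that $\p_\tau X$ is normal, because by \eqref{omega} the flow of a tangential field of class $\omega\cB$ and its inverse lie in $\cB_\omega$. Let $\pi^\perp$ be the projection onto the normal bundle of this family, and set
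\[
\Xi_0[X',\sigma']:=\big(\pi^\perp\cN[X',\sigma'],\ \kappa\sigma'+m_1|\Gamma'^1|-M_0\big).
\]
Let $\mathbf X$ consist of the pairs $(h,\varsigma)\in\cB_\omega\times\omega\cB$ and $\mathbf Y$ of the pairs $(f,r)\in\omega\cB\times\cB_\omega$, where $h,f$ are normal fields and $\varsigma,r$ are functions of $\tau$. The linearization of $\Xi_0$ at $(X,\sigma)$ is the map $\mathcal L:(h,\varsigma)\mapsto(f,r)$ given by
\begin{equation}\label{lin}
\begin{aligned}
\beta_k\nabla_\tau^\perp h-a_k\cJ h+\e g_k(\Delta^\perp)^2h+\e D_3h+m_k\varsigma H&=f,\\
\kappa\varsigma-m_1\int_{\Gamma^1}H\cdot h&=r.
\end{aligned}
\end{equation}
Here $D_3$ is a differential operator of order at most three with coefficients in $\cB$.

\begin{lemma}\label{lem:lin}
For $(f,r)\in\mathbf Y$, the solution of \eqref{lin} with $h(0)=0$ lies in $\mathbf X$.
\end{lemma}
\begin{proof}
Eliminating $\varsigma$ leaves a linear parabolic system with a bounded nonlocal term, so there is a unique smooth solution. Differentiate the second equation, substitute the first, and move the spatial derivatives onto $H$. Since $a_k$ and $\e$ are $O(\omega)$, we obtain
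\[
\varsigma'+\Lambda\varsigma=O\big(\omega(1+\|h\|_{L^2})\big),\qquad\varsigma(0)=O(1).
\]
By (iii),
\begin{equation}\label{vs}
|\varsigma(\tau)|\lesssim\omega(\tau)\Big(1+\sup_{[0,\tau]}\|h\|_{L^2}\Big).
\end{equation}
Now take the $H^j(\Gamma^k)$ inner product of the first equation with $h$. The commutators arising from $\cJ$ carry the factor $a_k$, which is constant in space, and the geometry changes at rate $O(\omega)$. For $k\in I$ this gives
\[
\frac d{d\tau}\|h\|_{H^j}^2+c\e\|h\|_{H^{j+2}}^2\lesssim(a_k)_-\|h\|_{H^{j+1}}^2+\omega\|h\|_{H^j}^2+(\omega+|\varsigma|)\|h\|_{H^j}.
\]
By (ii), $(a_k)_-\lesssim\sqrt{\e\omega}$. So for any $\delta>0$ the first term on the right is at most $\delta\e\|h\|_{H^{j+2}}^2+C_\delta\omega\|h\|_{H^j}^2$. On $\Gamma^n$ the equation is just $\beta_nh'=f$. With \eqref{vs}, the function $E(\tau)=\sup_{[0,\tau]}\|h\|^2_{H^j}$ therefore obeys $E\lesssim\int_0^\tau\omega(1+E)$. It is bounded by Gronwall's inequality and \eqref{omega}, and then $\varsigma=O(\omega)$. Using the two equations alternately, we find that all time derivatives of $h$ and $\varsigma$ are $O(\omega)$ in every $H^j$.
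\end{proof}

\begin{thm}\label{thm:qs}
Let $(\Gamma,\sigma)$ be admissible and let $N\ge4$. There is a quasi-solution of order $N$ and mass $\e M_0$ along a slow family $(\tilde\Gamma,\tilde\sigma)$ with $(\tilde X-X,\tilde\sigma-\sigma)\in\e\mathbf X$ and $\tilde\Gamma(0)=\Gamma(0)$.
\end{thm}
\begin{proof}
Let $\Xi:=\Xi_0+\e(\pi^\perp R,R')$, with $R,R'$ from Proposition \ref{prop:LS}. By (i), $\Xi[X,\sigma]\in\e\mathbf Y$. Suppose that $\xi\in(X,\sigma)+\e\mathbf X$ satisfies $\Xi[\xi]\in\e^l\mathbf Y$ with $l\ge1$. By Lemma \ref{lem:lin}, $\xi':=-\mathcal L^{-1}\Xi[\xi]\in\e^l\mathbf X$.

Each term of $\cN$ contains one of the factors $\p_\tau X$, $a_k$ or $\e$. Hence the second derivatives of $\Xi_0$ in directions from $\mathbf X$ lie in $\mathbf Y$, and
\[
\Xi_0[\xi+\xi']-\Xi_0[\xi]-\mathcal L\xi'\in\e^{l+1}\mathbf Y .
\]
By Proposition \ref{prop:LS}, the change in $\Xi-\Xi_0$ also lies in $\e^{l+1}\mathbf Y$. Thus $\Xi[\xi+\xi']\in\e^{l+1}\mathbf Y$.

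After finitely many steps $\Xi\in\e^N\mathbf Y$. Since $\pi^\perp$ is uniformly injective on the normal bundle of the corrected family, $\cN+\e R\in\e^N\cB$. The function $u$ of Proposition \ref{prop:LS} then satisfies \eqref{qs} and has mass $\e M_0+\e^N\cB$. Subtracting a function of $\tau$ of class $\e^N\cB$ makes the mass exact.
\end{proof}

\section{Fast and slow spaces and coercivity}\label{s:coer}

Let $u_a$ be a quasi-solution along a slow family $(\Gamma,\sigma)$. At a fixed time its linearization is
\begin{gather*}
\bL:=\rF'(u_a)=A^2-\e\eta_1A+B,\\
A:=-\e^2\Delta+W''(u_a),\qquad B:=W'''(u_a)q(u_a)+\e\eta_dW''(u_a).
\end{gather*}
Here $B\in\e\cA$, and $B=\e B_1+\e^2\cA$ in the tube. Put $Q(v,w)=\la\bL v,w\ra$ and $Q(v)=Q(v,v)$. Since $\|v\|_2\lesssim\|Av\|+\|v\|$,
\begin{equation}\label{garding}
Q(v)\ge\tfrac12\|Av\|^2-C\e\|v\|^2\ge c\|v\|_2^2-C\|v\|^2 .
\end{equation}
On $\Gamma$ we use the norms $[h]_j^2:=\sum_k\e^k\|h\|_{H^j(\Gamma^k)}^2$, and we write $\la\cdot,\cdot\ra_\Gamma$ for the inner product of $[\cdot]_0$.

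\subsection{The meander modes}
For a normal field $h$ define
\[
v_h:=h\cdot\zeta,\qquad\zeta:=\e\nabla\Phi=\chi\nabla\phi+\e\cA_\infty .
\]
The field $\zeta$ is supported in $\{|y|\le2\ell\}$, and operators act on its Cartesian components. Since $P_\phi v_h=(g+\e\cB)h$, every $v\in H^2(\Omega)$ has a unique decomposition
\begin{equation}\label{dec}
v=v_h+w,\qquad P_\phi w=0,\qquad[h]_0+\|w\|\lesssim\|v\| .
\end{equation}

\begin{lemma}\label{lem:comm}
Up to errors that are $O(\e\|w\|_2)$ in $[\cdot]_0$, every $w\in H^2(\Omega)$ satisfies
\[
P_\phi Aw=-\e^2\Delta^\perp P_\phi w,\qquad P_\psi Aw=(\lambda_k-\e^2\Delta_\Gamma)P_\psi w .
\]
\end{lemma}
\begin{proof}
By \eqref{lap}, in the tube
\[
|Aw-(\rL-\e^2\Dh^0)w|\lesssim\e\la z\ra\sum_{l\le2}|(\e\nabla)^lw| .
\]
The weight $\la z\ra$ is absorbed by the decay of $\nabla\phi$ and $\psi$. We move $\rL$ onto these eigenfunctions, with a negligible error from $\chi$. Normal parallel transport is an isometry of the fibers, and $\phi,\psi,\chi$ are radial. Hence $P_\phi\Dh^0=\Delta^\perp P_\phi$ and $P_\psi\Dh^0=\Delta_\Gamma P_\psi$.
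\end{proof}

The next lemma is where translation invariance enters.

\begin{lemma}\label{lem:trans}
We have $\bL\zeta\in\e^2\omega\cA_\infty$, $P_\phi\bL\zeta=O(\e^3\omega)$, and $A\zeta=\e\chi\nabla_zq_1+\e^2\cA_\infty$.
\end{lemma}
\begin{proof}
For any $u$ we have $\rF'(u)\nabla u=\nabla\rF(u)$ and $q'(u)\nabla u=\nabla q(u)$. Write $u_a=\Phi+\e^2\omega U$ with $U\in\cA$. The second identity, with $u=\Phi$, gives the last claim. The first identity, with $u=\Phi$, gives
\[
\bL\zeta=\e\nabla\rF(\Phi)+(\bL-\rF'(\Phi))\zeta,
\]
which lies in $\e^2\omega\cA_\infty$ by Lemma \ref{lem:res}. Now take $u=u_a$ and use \eqref{qs} and Lemma \ref{lem:K}. In the tube,
\[
\bL\zeta=\e\nabla\rF(u_a)-\e^2\omega\bL(\e\nabla U)=-\e^2\chi\nabla_z(V\cdot\bZ)-\e^2\omega\rL^2(\e\nabla U)+\e^3\omega\cA .
\]
The first term is even in $z$, so $P_\phi$ annihilates it. The projection of the second is negligible because $\rL\nabla\phi=0$.
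\end{proof}

\begin{lemma}\label{lem:meander}
For every normal field $h$ we have $\|Av_h\|\lesssim\e[h]_0+\e^2[h]_2$, and
\begin{multline}\label{Qh}
Q(v_h)=\e^4\la g_k\cJ h,\cJ h\ra_\Gamma-\e^3\la a_k\cJ h,h\ra_\Gamma\\
+O\big(\e^3\omega[h]_0^2+\e^4[h]_2[h]_0+\e^5[h]_2^2\big).
\end{multline}
If $P_\phi w=0$, then
\begin{equation}\label{Qhw}
|Q(v_h,w)|\lesssim\big(\e^2\omega[h]_0+\e^3[h]_2\big)\|w\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
For a vector field $\xi$ in the tube put $\cC[\xi]:=\sum_j(2\nabla h_j\cdot\nabla\xi_j+\xi_j\Delta h_j)$, so that $A(h\cdot\xi)=h\cdot A\xi-\e^2\cC[\xi]$. Applying this twice gives the exact identity
\begin{equation}\label{exact}
Q(v_h,w)=\big\la h\cdot\bL\zeta-\e^2\cC[A\zeta]+\e^3\eta_1\cC[\zeta],\,w\big\ra-\e^2\la\cC[\zeta],Aw\ra
\end{equation}
for every $w\in H^2$.

Since $h$ is constant on fibers, $\cC$ differentiates $\xi$ only horizontally. So $\|\cC[\xi]\|\lesssim[h]_2$ for $\xi\in\cA_\infty$, and the bound on $Av_h$ follows from Lemma \ref{lem:trans}. Freezing the coefficients of $\cC$ at $y=0$ costs $O(\e[h]_2)$ in $L^2$, and gives
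\[
\cC_0[\xi]=2\sum_a\p_ah\cdot\nabla_a\xi+\Delta_\Gamma h\cdot\xi ,
\]
where $h$ is differentiated as a map into $\R^n$. This operator preserves parity in $z$. The tangential part of $\p_ah$ is $-\sum_b(\II_{ab}\cdot h)e_b$, and the normal part of $\Delta_\Gamma h$ is $\Delta^\perp h-\sum_{a,b}(\II_{ab}\cdot h)\II_{ab}$. With \eqref{hory} this shows that $\cC_0[\nabla_zf]=\cJ h\cdot\nabla_zf$ for radial $f$. Therefore, with errors $O(\e[h]_2)$ in $L^2$,
\begin{equation}\label{Cz}
\cC[\zeta]\approx\chi\,\cJ h\cdot\nabla\phi,\qquad\e^{-1}\cC[A\zeta]\approx\chi\,\cJ h\cdot\nabla\bar q+(\text{a function even in }z).
\end{equation}

Take $w=v_h$ in \eqref{exact}. Then
\begin{multline*}
Q(v_h)=\la h\cdot\bL\zeta,v_h\ra+\e^4\|\cC[\zeta]\|^2\\
-\e^2\la\cC[A\zeta],v_h\ra-\e^2\la\cC[\zeta],h\cdot A\zeta\ra+\e^3\eta_1\la\cC[\zeta],v_h\ra .
\end{multline*}
The first term is $O(\e^3\omega[h]_0^2)$ by Lemma \ref{lem:trans}. The second is $\e^4\la g\cJ h,\cJ h\ra_\Gamma+O(\e^5[h]_2^2)$. In the last three terms, the even contributions of $H\cdot\nabla\phi$ are paired with $\nabla\phi$ and vanish at leading order. Up to $O(\e^4[h]_2[h]_0)$ these terms add up to
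\[
-\e^3\Big\la\Big(2\int\p_1\phi\,\p_1\bar q-\eta_1g\Big)\cJ h,h\Big\ra_\Gamma .
\]
Now \eqref{id-a} gives \eqref{Qh}.

If $P_\phi w=0$, then \eqref{Cz} and Lemma \ref{lem:comm} give
\[
\la\cC[\zeta],Aw\ra=\la\cJ h,P_\phi Aw\ra_\Gamma+O(\e[h]_2\|w\|_2)=O(\e[h]_2\|w\|_2).
\]
Together with Lemma \ref{lem:trans} and \eqref{exact}, this proves \eqref{Qhw}.
\end{proof}

\subsection{The pearling and fast modes}

\begin{lemma}\label{lem:pearl}
Suppose that $p_k(\sigma)\ge p_*>0$ for $k\in I$. If $P_\phi w=0$, then
\[
Q(w)\ge c\big(\|Aw\|^2+\e\|w\|^2\big).
\]
\end{lemma}
\begin{proof}
Write $w=f\chi\psi+w'$ with $f=P_\psi w/\int\chi^2\psi^2$. Then $P_\phi w'=P_\psi w'=0$ and $\|w'\|_2\lesssim\|w\|_2$.

We claim that $\la Aw',w'\ra\ge c\|w'\|^2$. Choose a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in the tube and equal to $1$ on the support of $\chi$. Localizing with it costs $O(\e^2\|w'\|^2)$. On the support of $\chi_2$ we have $W''(u_a)\ge\alpha/2$. In the tube we discard the horizontal part of the gradient and put $\tilde w=J^{1/2}\chi_1w'$. This gives
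\[
\la A\chi_1w',\chi_1w'\ra\ge\sum_k\e^k\int_{\Gamma^k}\int\tilde w\,\rL\tilde w\,dz\,ds-C\e\|w'\|_1^2 .
\]
On each fiber $\tilde w$ is orthogonal to $\psi$ and $\nabla\phi$ up to $O(\e\|\tilde w\|_{L^2(dz)})$, so (P) bounds the inner integral below by $c\int\tilde w^2$. Since $\|w'\|_1^2\le\la Aw',w'\ra+C\|w'\|^2$, the claim follows.

By Lemma \ref{lem:comm}, $\la f\chi\psi,Aw'\ra=O(\e\|w\|_2^2)$. Hence $c\|w'\|^2\le\la Aw,w'\ra+C\e\|w\|_2^2$, and so
\[
\|w'\|\lesssim\delta:=\|Aw\|+\e^{1/2}\|w\| .
\]
On $\Gamma^n$ there is no surface Laplacian, so Lemma \ref{lem:comm} shows that the part of $f\chi\psi$ near $\Gamma^n$ is $O(\delta)$ as well. Using \eqref{id-p} we obtain
\begin{align*}
\|w\|^2&=\sum_{k\in I}\e^k\|f\|^2_{L^2(\Gamma^k)}+O(\delta\|w\|),\\
\la Bw,w\ra&=\e\sum_{k\in I}p_k(\sigma)\,\e^k\|f\|^2_{L^2(\Gamma^k)}+O(\e\delta\|w\|).
\end{align*}
Thus $Q(w)\ge\|Aw\|^2+\e p_*\|w\|^2-C\e\delta\|w\|$, and Young's inequality finishes the proof.
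\end{proof}

\subsection{Coercivity}

\begin{thm}\label{thm:coer}
Suppose that $p_k(\sigma)\ge p_*>0$ for $k\in I$, and let $a_-=\max_{k\in I}(a_k)_-$. With the decomposition \eqref{dec}, every $v\in H^2(\Omega)$ satisfies
\begin{equation}\label{coer}
Q(v)\ge c\big(\e^4[h]_2^2+\|Aw\|^2+\e\|w\|_2^2\big)-C\big(\e^3\omega+\e^2a_-^2\big)\|v\|^2 .
\end{equation}
\end{thm}
\begin{proof}
The operator $\cJ$ is elliptic and bounded above, and $(a_k)_+\lesssim\omega$ for $k\in I$. So $[h]_2\lesssim[\cJ h]_0+[h]_0$, and
\[
-\la a_k\cJ h,h\ra_\Gamma\ge-C\omega[h]_0^2-a_-[\cJ h]_0[h]_0 .
\]
Since $\e\le\omega$, \eqref{Qh} and Young's inequality give
\[
Q(v_h)\ge c\e^4[h]_2^2-C(\e^3\omega+\e^2a_-^2)[h]_0^2 .
\]
Lemma \ref{lem:pearl} gives $Q(w)\ge c(\|Aw\|^2+\e\|w\|_2^2)$. By \eqref{Qhw}, for any $\delta>0$,
\[
2|Q(v_h,w)|\le\delta\e\|w\|_2^2+C_\delta\big(\e^3\omega^2[h]_0^2+\e^5[h]_2^2\big).
\]
We fix $\delta$ small and add the three estimates.
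\end{proof}

A lower bound in $L^2$ implies one in the metric of either flow.

\begin{lemma}\label{lem:metric}
Suppose that $Q(v)\ge-C\mu\|v\|^2$ for all $v$, where $0<\mu\lesssim\e$. Then for each fixed $K'$ there is $K$ such that, for all $v$ of mean zero,
\[
Q(v)\ge K'\mu\|v\|_2^2-K\mu\|v\|_\cG^2 .
\]
\end{lemma}
\begin{proof}
Take the convex combination of the hypothesis and \eqref{garding} in which the latter has weight $(K'+1)\mu/c$. This gives $Q(v)\ge(K'+1)\mu\|v\|_2^2-C'\mu\|v\|^2$. Now use \eqref{interp}.
\end{proof}

\section{Nonlinear stability and the sharp interface limit}\label{s:main}

\subsection{Energy estimates}
Let $u_a$ be a quasi-solution of order $N$, and let $u=u_a+v$ be a smooth solution of \eqref{flow} with the same mass. Then $v$ has mean zero, and by \eqref{qs}
\begin{equation}\label{veq}
\e^3\p_\tau v=-\cG\big(\bL v+\mathrm N(v)+\varrho\big),\qquad\mathrm N(v):=\rF(u_a+v)-\rF(u_a)-\bL v .
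\end{equation}

\begin{lemma}\label{lem:en}
As long as $\|v\|_{L^\infty}\le1$, we have, for all $r\in H^2$ and all integers $j\ge1$,
\begin{gather}
|\la\mathrm N(v),r\ra|\lesssim\|v\|_{L^\infty}\|v\|_2\|r\|_2,\label{nl}\\
\e^3\frac d{d\tau}\|v\|_j^2+c\|v\|_j^2\lesssim\|v\|_\cG^2+\e^{2N}.\label{high}
\end{gather}
In particular the smooth solution can be continued as long as $\|v\|_{L^\infty}\le1$.
\end{lemma}
\begin{proof}
We have $\mathrm N(v)=\int_0^1(\rF'(u_a+tv)-\bL)v\,dt$. Replacing $u_a$ by $u_a+tv$ changes $A$ by a multiplier of size $O(|v|)$, and $B$ by a multiplier of size $O(|v|+|\e^2\Delta v|)$. Inserting this in $\la Av,Ar\ra-\e\eta_1\la Av,r\ra+\la Bv,r\ra$ gives \eqref{nl}.

Write $\bL v+\mathrm N(v)=\e^4\Delta^2v+S$. Each term of $S$ contains at most two scaled derivatives in total. All scaled derivatives of $u_a$ are bounded. So the Moser estimates \cite[Chapter 13]{Ta}, applied in the variable $x/\e$, give $\|S\|_l\lesssim\|v\|_{l+2}$ for $l\ge0$. Let $2i\in\{0,2\}$ be the order of $\cG$. Pairing \eqref{veq} with $(1-\e^2\Delta)^jv$ yields
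\[
\e^3\frac d{d\tau}\|v\|_j^2+c\|v\|_{j+i+2}^2\lesssim\|v\|_{j+i+1}^2+\e^{2N}.
\]
Interpolation and \eqref{interp} give \eqref{high}. The last claim follows from the local theory of semilinear parabolic equations.
\end{proof}

\subsection{Main Theorem}
We recall that (P) is assumed, and that $\cG$ is either of the operators in \eqref{flow}.

\begin{thm}\label{thm:main}
Let $(\Gamma,\sigma)$ be admissible on $[0,T_\e]$ with mass $M_0$. Fix integers $j>\frac n2+4$ and $N\ge\frac n2+9$, and let $u_a$ and $(\tilde\Gamma,\tilde\sigma)$ be given by Theorem \ref{thm:qs}. There is $\e_0>0$ such that the following holds for $\e<\e_0$. If $u_0$ is smooth and
\[
\int_\Omega u_0=\e M_0,\qquad\|u_0-u_a(0)\|_j\le\e^{\frac n2+6},
\]
then the solution $u$ of \eqref{flow} with data $u_0$ exists on $[0,T_\e]$, and
\begin{equation}\label{main1}
\sup_{[0,T_\e]}\|u-u_a\|_j\lesssim\e^{-1}\|u_0-u_a(0)\|_j+\e^{N-4}.
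\end{equation}
In particular, uniformly on $[0,T_\e]$,
\begin{equation}\label{main2}
\|u-\Phi(\tilde\Gamma,\tilde\sigma)\|_{L^\infty}+\|\rF(u)-\e\sigma\|_{L^\infty}\lesssim\e^2,
\end{equation}
where $(\tilde\Gamma,\tilde\sigma)$ differs from $(\Gamma,\sigma)$ by $O(\e)$ in every $C^l$. For each small fixed $\delta>0$, the set $\{u(\tau)>\delta\}$ lies within Hausdorff distance $O(\e)$ of $\Gamma(\tau)$.
\end{thm}
\begin{proof}
Since $\tilde\sigma-\sigma=O(\e\omega)$, condition (ii) of Definition \ref{def:adm} holds for $\tilde\sigma$. Thus $a_-^2\lesssim\e\omega$. Theorem \ref{thm:coer} and Lemma \ref{lem:metric}, with $\mu=\e^3\omega\ge\e^4$, give
\[
Q(v)\ge K'\e^4\|v\|_2^2-K\e^3\omega\|v\|_\cG^2,
\]
with $K'$ as large as we please.

The scaled Sobolev inequality reads $\sum_{l\le4}\|(\e\nabla)^lv\|_{L^\infty}\lesssim\e^{-n/2}\|v\|_j$. So $\|v(0)\|_{L^\infty}\lesssim\e^6$. Consider the maximal interval on which $\|v\|_{L^\infty}\le\e^4$. Pairing \eqref{veq} with $\cG^{-1}v$ and using \eqref{nl}, we find there that
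\[
\frac{\e^3}2\frac d{d\tau}\|v\|_\cG^2\le-Q(v)+C\e^4\|v\|_2^2+C\e^{2N-4}\le K\e^3\omega\|v\|_\cG^2+C\e^{2N-4}.
\]
Gronwall's inequality, \eqref{omega} and $T_\e\lesssim\e^{-1}$ give $\|v\|_\cG\lesssim\|v(0)\|_\cG+\e^{N-4}$. With \eqref{interp} and \eqref{high}, this proves \eqref{main1} on the interval. It follows that $\|v\|_{L^\infty}\lesssim\e^5$ there, so the interval is all of $[0,T_\e]$.

Finally $u_a-\Phi(\tilde\Gamma,\tilde\sigma)$ and $\rF(u_a)-\e\tilde\sigma=\varrho-\cK u_a$ are $O(\e^2)$. This gives \eqref{main2}, and the last statement follows from the decay of $\phi$.
\end{proof}

\begin{cor}[Bilayers, filaments and micelles]\label{cor:comp}
Let $(\Gamma(\tau),\sigma(\tau))$, $0\le\tau\le T$, be a smooth family of morphologies that solves \eqref{law} and satisfies \eqref{cond}. Then the conclusions of Theorem \ref{thm:main} hold on $[0,T]$.
\end{cor}
\begin{proof}
On $[0,T]$ the weight $\omega$ is comparable to $1$, and $\cN=\e(g_k\bW-b_kH)\in\e\cB$. So the family is admissible.
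\end{proof}

When $\sigma<\sigma_k^*$, each $\Gamma^k$ in \eqref{law} moves by mean curvature flow in a reparametrized time. The corollary therefore applies to every smooth initial morphology for which \eqref{cond} holds strictly. It remains valid until the first singularity, contact, or failure of \eqref{cond}.

For the second time scale we use the area-preserving Willmore flow of a hypersurface,
\begin{equation}\label{will}
\beta_1V=-g_1\bW+\nu H,\qquad\nu=g_1\frac{\int\bW\cdot H}{\int|H|^2}.
\end{equation}

\begin{cor}[Quenching and Willmore relaxation]\label{cor:will}
Let $\Gamma_0$ be a smooth closed embedded hypersurface, and suppose that $p_1(\sigma_1^*)>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\sigma_0<\sigma_1^*$ and $p_1(\sigma_0)>0$. The mean curvature flow of $\Gamma_0$ reaches, while smooth and embedded, a hypersurface $\Gamma_*$ of area $|\Gamma_0|-\kappa(\sigma_1^*-\sigma_0)/m_1$.
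\item[(b)] $|\sigma_0-\sigma_1^*|\lesssim\sqrt\e$, and $\Gamma_*:=\Gamma_0$.
\end{enumerate}
Suppose that the solution $\Gamma_{\rm w}$ of \eqref{will} starting at $\Gamma_*$ is smooth and embedded, with $H\not\equiv0$, on $[0,T]$. Then for small $\gamma$ there is an admissible family on $[0,T/\e]$ with $\Gamma(0)=\Gamma_0$ and $\sigma(0)=\sigma_0+O(\e)$, so Theorem \ref{thm:main} holds on this interval. The family satisfies \eqref{law} up to $O(\e)$. In every $C^l$, $\Gamma(\tau)$ differs from $\Gamma_{\rm w}(\e\tau)$ by $O(e^{-\gamma\tau})$ in case (a) and by $O(\sqrt\e)$ in case (b).
\end{cor}

The family is constructed in Section \ref{a:comp}. In case (b) with $\sigma_0>\sigma_1^*$, the interface moves against its curvature and gains area $\kappa(\sigma_0-\sigma_1^*)/m_1+O(\e)$. This is the regularized lengthening of \cite{CP2}, here for arbitrary shapes and dimensions and for both flows.

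\subsection{Instability}
Under the hypotheses of Theorem \ref{thm:main}, an initial perturbation of size $\e^M$, with $\frac n2+6\le M\le N-4$, remains $O(\e^{M-1-n/2})$ in $L^\infty$. When \eqref{cond} fails strictly, this breaks down almost at once, however large $M$ is.

\begin{thm}\label{thm:unstable}
Let $\Gamma_0$ be a morphology and $\sigma_0\in\R$. Assume one of the following.
\begin{enumerate}
\item[(a)] $p_k(\sigma_0)<0$ for some $k\in I$. In this case put $\mu=\e$.
\item[(b)] $p_k(\sigma_0)>0$ for all $k\in I$, and $\sigma_0>\sigma_k^*$ for some $k\in I$. In this case put $\mu=\e^2$.
\end{enumerate}
For every $N\geq4$ there is a quasi-solution of order $N$ on $[0,\sqrt\e]$ along a family that starts at $(\Gamma_0,\sigma_0+O(\e))$. Let $u_a$ be any such quasi-solution, and let $\frac n2+6\le M\le N-4$. For small $\e$ there are smooth data $u_0$ of the same mass, with $\|u_0-u_a(0)\|_j\lesssim\e^M$ for every $j$, such that
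\[
\|u(\tau)-u_a(\tau)\|_{L^\infty}=\e^{5/2}\quad\text{at some time}\quad\tau\lesssim\e^3\mu^{-1}|\log\e| .
\]
\end{thm}
\begin{proof}
\emph{Step 1: the quasi-solution.} Whatever the signs of the $a_k$, the systems \eqref{law} and \eqref{lin} determine formal Taylor series at $\tau=0$, with coefficients bounded uniformly in $\e$. Borel's lemma, with cut-offs independent of $\e$, gives functions of class $\cB$ with these Taylor series. Their residuals are flat at $\tau=0$, and hence negligible on $[0,\sqrt\e]$. With this in place of Lemma \ref{lem:lin}, the proof of Theorem \ref{thm:qs} applies.

\emph{Step 2: a negative direction.} We have $Q(v)\ge-C\mu\|v\|^2$, by \eqref{garding} in case (a) and by \eqref{coer} in case (b). By Lemma \ref{lem:metric} we can fix $K$ so that
\begin{equation}\label{fq}
\fq(v):=\mu^{-1}Q(v)+K\|v\|_\cG^2\ge\|v\|_2^2+\|v\|_\cG^2
\end{equation}
on functions of mean zero. Let $\mathsf M(\tau)\ge1$ be the self-adjoint operator associated with $\fq$ and $(\cdot,\cdot)_\cG$.

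At $\tau=0$ choose a small open subset of the unstable $\Gamma^k$ and a smooth function $\vartheta$ on it with $|\nabla\vartheta|=1$. Choose a function $f_0\ne0$ and a normal field $h_0\neq0$, both smooth and compactly supported there.

In case (a) take $v=\cos(\xi\vartheta)f_0\chi\psi$ with $\e^2\xi^2=-\lambda_k$. Then $\|Av\|\lesssim\e\|v\|$, and $Q(v)=\e(p_k+o(1))\|v\|^2$ by \eqref{id-p}. One integration by parts in $s$ gives $\|v\|_{H^{-1}}\lesssim\e\|v\|$.

In case (b) take $v=v_h$ with $h=\cos(\xi\vartheta)h_0$ and $\xi^2=|a_k|/(2g_k\e)$. By \eqref{Qh}, $Q(v)=-\e^2\big(a_k^2/(4g_k)+o(1)\big)[h]_0^2$. We have $v_h=\e\dv(h(\Phi-\Phi^\infty))-\e(\Phi-\Phi^\infty)\dv h$, and $\dv h=h\cdot\nabla_y\log J$. So again $\|v\|_{H^{-1}}\lesssim\e\|v\|$.

In both cases the mean of $v$ is negligible, by repeated integration by parts in $s$, and $\|\Pi_0v\|_\cG\lesssim\|v\|$. Hence the lowest eigenvalue of $\mathsf M(0)$ is at most $K-2c_0$, for some fixed $c_0>0$. Let $v(0)=u_0-u_a(0)$ be a corresponding eigenfunction with $\|v(0)\|_\cG=\e^M$. By \eqref{fq} and elliptic regularity in $x/\e$, we have $\|v(0)\|_j\lesssim\e^M$ for every $j$.

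\emph{Step 3: growth.} The operator cannot be frozen in time, since in case (b) the interface moves by many widths during the growth. We use a variant of the logarithmic convexity method \cite{AN}, applied to $\mathsf M^{-1}$. In the time $\theta=\mu\tau/\e^3$ put
\[
E_0=\|v\|_\cG^2,\qquad E_1=(\mathsf M^{-1}v,v)_\cG,\qquad\rho=E_1/E_0,\qquad\Upsilon=\fq(v)/E_0 .
\]
Then $\rho\le1$, and $\rho\Upsilon\ge1$ by the Cauchy--Schwarz inequality. Consider the maximal interval on which $\theta\le\e^{-1/4}$, $\|v\|_{L^\infty}\le\e^{5/2}$ and $\|v\|_\cG\ge\e^{M+1}$. There \eqref{veq} and \eqref{nl} give
\[
\p_\theta v=-(\mathsf M-K)v+f,\qquad|(f,r)_\cG|\lesssim\sqrt\e\,\fq(v)^{1/2}\fq(r)^{1/2}.
\]
Lemma \ref{lem:var} of the Appendix shows that $|((\p_\theta\mathsf M^{-1})v,v)_\cG|\lesssim\sqrt\e\,\fq(v)$. Since $\fq(\mathsf M^{-1}v)\le\fq(v)$, we obtain
\[
E_0'=-2\fq(v)+2KE_0+O(\sqrt\e\,\fq(v)),\qquad E_1'=-2E_0+2KE_1+O(\sqrt\e\,\fq(v)).
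\]
Hence $\rho'=2(\rho\Upsilon-1)+O(\sqrt\e\,\Upsilon)$. While $\rho\ge1/K$ we have $\Upsilon\le K(\rho\Upsilon-1)+K$, and so
\[
\rho'\ge(\rho\Upsilon-1)-C\sqrt\e\ge-C\sqrt\e .
\]
Since $\rho(0)\ge1/(K-2c_0)$, it follows that $\rho\ge1/(K-c_0)$ on the whole interval, and that $\int_0^\theta\Upsilon\lesssim1+\theta$. Therefore
\[
(\log E_1)'\ge2c_0-C\sqrt\e\,\Upsilon,\qquad\text{and}\qquad E_0\ge E_1\ge\frac{\e^{2M}}{2K}e^{2c_0\theta}.
\]
In particular the lower bound on $\|v\|_\cG$ is never attained. On the other hand $\|v\|_{L^\infty}\le\e^{5/2}$ implies $E_0\lesssim1$. So $\|v\|_{L^\infty}$ reaches $\e^{5/2}$ at some $\theta\lesssim|\log\e|$.
\end{proof}

\section{Appendix}

\subsection{The inverse Laplacian}\label{a:green}
\begin{proof}[Proof of Lemma \ref{lem:green}]
Since $G=-\sum_i(\p_iG)(\p_iG)$, it is enough to treat $\p_iG$. This is a pseudodifferential operator of order $-1$. Uniformly smooth families of such operators are stable under commutation with conormal fields, and their kernels are $O(|x-x'|^{1-n})$; see \cite[Section 18.1]{Ho}. Consequently, for $f\in\cA_r$, every conormal derivative of $\p_iGf$ is bounded by
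\begin{equation}\label{ker}
C\int_{\operatorname{supp}f}|x-x'|^{1-n}\big(1+\e^{-1}\operatorname{dist}(x',\Gamma)\big)^{-r}dx' .
\end{equation}
For $r=0$ this proves the first claim.

Let $f\in\cA_2$. Since $(1-\chi)f\in\e^2\cA$, we may assume that $f$ is supported within $2\ell$ of one $\Gamma^k$. Suppose that $k\ge2$. For $x$ outside the tube about $\Gamma^k$, \eqref{ker} is $O(\e)$. For $x$ in that tube we integrate first along $\Gamma^k$, and bound \eqref{ker} by
\[
C\int_{\R^k}|y-y'|^{1-k}\la y'/\e\ra^{-2}dy'=C\e\int_{\R^k}|z-z'|^{1-k}\la z'\ra^{-2}dz'\lesssim\e .
\]
If $k=1$, put $\Theta(s,z)=\int_0^z(z-z')f(s,z')\,dz'$. In the tube both $\e\Theta$ and $\p_z\Theta$ are of class $\cA$. By \eqref{lap}, $\Delta(\e^2\tilde\chi\Theta)=f+\e\cA$. Hence $\nabla Gf=-\nabla(\e^2\tilde\chi\Theta)+\e\nabla G\cA\subset\e\cA$.
\end{proof}

\subsection{The composite flow}\label{a:comp}
\begin{proof}[Proof of Corollary \ref{cor:will}]
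Let $X_0$ parametrize $\Gamma_0$, write $|X|$ for the area of an immersion, and put $M_0=\kappa\sigma_0+m_1|X_0|$. In case (a) let $X^1(\theta)$ be the mean curvature flow of $X_0$. In case (b) let $X^1(\theta)=X_0+\theta H[X_0]$, so that $\p_\theta X^1=H[X^1]+O(\theta)$. Define $\theta(\tau)$ and $\sigma^1(\tau)$ by
\[
\beta_1\theta'=a_1(\sigma^1),\qquad\kappa\sigma^1+m_1|X^1(\theta)|=M_0,\qquad\theta(0)=0 .
\]
Since $\p_\theta|X^1|\le-c$, the solution converges exponentially to the value $\theta_*$ at which $\sigma^1=\sigma_1^*$. For small $\gamma$, both $\theta-\theta_*$ and $a_1(\sigma^1)$ lie in $|\sigma_0-\sigma_1^*|e^{-2\gamma\tau}\cB$.

Let $X^2$ solve \eqref{will} with data $X^1(\theta_*)$ and multiplier $\nu$. In case (a) it parametrizes $\Gamma_{\rm w}$. In case (b) its data are $O(\sqrt\e)$ from $\Gamma_*$. Written for normal graphs over $\Gamma_{\rm w}$, \eqref{will} is a quasilinear parabolic equation with a nonlocal term of lower order. By smooth dependence on the data, $X^2$ exists on $[0,T]$ and stays within $O(\sqrt\e)$ of $\Gamma_{\rm w}$ in every $C^l$. Set
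\begin{gather*}
d_1=X^1(\theta(\tau))-X^1(\theta_*)\in e^{-2\gamma\tau}\cB,\qquad d_2=X^2(\e\tau)-X^2(0)\in\e(1+\tau)\cB,\\
X=X^2(0)+d_1+d_2,\qquad\sigma=\sigma^1+\frac\e{m_1}\big(b_1-\nu(\e\tau)\big).
\end{gather*}
The map $X$ is $C^l$-close to $X^1$ for $\tau\le\e^{-1/2}$, and to $X^2$ afterwards. So $(X,\sigma)$ is a slow family, and (iii) of Definition \ref{def:adm} holds for small $\gamma$. Condition (ii) holds because $p_1$ is affine and $\sigma-\sigma_1^*\lesssim\sqrt\e\,e^{-2\gamma\tau}+\e$.

It remains to check (i). Since $a_1(\sigma)+\e b_1=a_1(\sigma^1)+\e\nu$, the field $\cN[X,\sigma]$ is the normal part of
\[
a_1(\sigma^1)\big(\p_\theta X^1-H[X]\big)+\e\big((\nu H-g_1\bW)[X^2]-(\nu H-g_1\bW)[X]\big).
\]
Here $X-X^1=d_2$ and $X-X^2=d_1$, and in case (b) we have $a_1(\sigma^1)\theta\in\e e^{-2\gamma\tau}\cB$. So $\cN\in\e(1+\tau)e^{-2\gamma\tau}\cB\subset\e\omega\cB$. Finally, $X^2$ preserves area, so
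\[
\kappa\sigma+m_1|X|-M_0=\kappa(\sigma-\sigma^1)+m_1\big(|X|-|X^1|-|X^2|+|X^2(0)|\big).
\]
The first term lies in $\e\cB_\omega$. The second is a mixed second difference in $d_1$ and $d_2$, so it lies in $\e(1+\tau)e^{-2\gamma\tau}\cB\subset\e\cB_\omega$.
\end{proof}

\subsection{The variation of the linearization in time}

\begin{lemma}\label{lem:var}
In the setting of Theorem \ref{thm:unstable}, every smooth $v$ of mean zero satisfies
\[
|((\p_\theta\mathsf M^{-1})v,v)_\cG|\lesssim\sqrt\e\,\fq(v).
\]
\end{lemma}
\begin{proof}
Normalize $\fq(v)=1$. Put $r=\mathsf M^{-1}v$ and $v'=v-Kr$, so that $\fq(r)+\fq(v')\lesssim1$. The quantity to be estimated is $\e^3\mu^{-2}|(\p_\tau Q)(r)|$.

Let $\dot Q$ be the rate of change of $Q(r)$ when $r$ is transported by $\p_\tau r=-\dv(Yr)$, with $Y$ as in \eqref{D}. Since $Q(r,\cdot)=\mu(v',\cdot)_\cG$ on functions of mean zero,
\begin{equation}\label{dQ}
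(\p_\tau Q)(r)=\dot Q+2\mu\e^{-1}\big(v',\e\dv(Yr)\big)_\cG .
\end{equation}
We have $[D,A]=DW''(u_a)+\e^2\big(2\sum_j\nabla Y_j\cdot\nabla\p_j+\Delta Y\cdot\nabla\big)$, with $DW''(u_a)\in\e\cA$. Differentiating the three terms of $Q$ along $D$ gives
\begin{multline}\label{Qdot}
|\dot Q|\lesssim\big(\|Ar\|+\e\|r\|\big)\big(\|[D,A]r\|+\|Ar\|+\e\|r\|_1\big)\\
+\big|\la(DB-B\dv Y)r,r\ra\big| .
\end{multline}
In particular $\dot Q=O(1)$. Also $\|\e\dv(Yr)\|_\cG\lesssim\|r\|_1\lesssim1$. This settles case (a).

In case (b) we must show that both terms in \eqref{dQ} are $O(\e^{3/2})$. Write $r=v_h+w$ as in \eqref{dec}. Since $Q(r)\lesssim\e^2$, \eqref{coer} and Lemma \ref{lem:meander} give
\[
[h]_0+\e[h]_2\lesssim1,\qquad\|w\|_2+\e[h]_1\lesssim\sqrt\e,\qquad\|Ar\|\lesssim\e .
\]
Thus $r=\chi h\cdot\nabla\phi+O(\sqrt\e)$ in $L^2$. In the same way $v'=\chi h'\cdot\nabla\phi+O(\sqrt\e)$ with $[h']_0\lesssim1$.

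On the support of $v_h$ the vectors $\nabla Y_j$ are horizontal. So $\|[D,A]r\|\lesssim\e[h]_1+\e^2[h]_2+\|w\|_2\lesssim\sqrt\e$, and the first term in \eqref{Qdot} is $O(\e^{3/2})$. Up to $O(\e^{3/2})$, the second term reduces to $\e$ times fiber integrals of $B_1(h\cdot\nabla\phi)^2$ and $(DB_1)(h\cdot\nabla\phi)^2$. The first of these vanishes by \eqref{id-p}. To leading order, $DB_1$ is $\sigma'\p_\sigma B_1$ plus an odd function of $z$, so the second vanishes as well. Hence $\dot Q=O(\e^{3/2})$.

For the remaining term put $\Psi=\chi\,h\cdot\nabla_z(V\cdot\bZ)$. It is even in $z$, and $\|\Psi\|\lesssim1$, so $\la v',\Psi\ra=O(\sqrt\e)$. It therefore suffices to prove that
\begin{equation}\label{last}
\|\e\dv(Yr)+\cG\Psi\|_\cG\lesssim\sqrt\e .
\end{equation}
If $\cG=\Pi_0$, this holds because $\bZ=-\nabla\phi$, so that $\e\dv(Yr)=-\Psi+O(\sqrt\e)$ in $L^2$.

If $\cG=-\e^2\Delta$, the left side of \eqref{last} is $\|\dv(Yr-\e\nabla\Psi)\|_{\dot H^{-1}}$. In $L^2$ we have
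\[
Yr-\e\nabla\Psi=\chi\mathbf E+O(\sqrt\e),\qquad\mathbf E:=(h\cdot\nabla\phi)V-\nabla_z\big(h\cdot\nabla_z(V\cdot\bZ)\big).
\]
The field $\mathbf E$ is tangent to the fibers, and $\dv_z\mathbf E=0$ because $\Delta\bZ=\nabla\phi$. Hence
\[
|\dv(\chi\mathbf E)|=|J^{-1}\mathbf E\cdot\nabla_y(\chi J)|\lesssim|h|\la z\ra^{-k-1}.
\]
The trace inequality in one normal direction gives $\|\la z\ra^{-1}\tilde\chi f\|\lesssim\sqrt\e\,\|f\|_{H^1}$ for all $f\in H^1$. Since $\la z\ra^{-k}\in L^2(\R^k)$, duality yields $\|\dv(\chi\mathbf E)\|_{\dot H^{-1}}\lesssim\sqrt\e\,[h]_0$. This proves \eqref{last}.
\end{proof}

\end{document}
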